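\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\C}{{\mathcal C}}
\newcommand{\cee}{\mathbb{C}}
\newcommand{\Oo}{{\mathcal O}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Convex Lefschetz neighborhoods of negative definite plumbings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every negative definite plumbing of symplectic surfaces has arbitrarily small strongly convex neighborhoods carrying a symplectic Lefschetz fibration. This removes the hypothesis of Gay and Mark that the graph have no bad vertices. For orthogonal plumbings with no surface of square $-1$, the fiber and vanishing cycles are read directly from the graph, whatever its genera and cycles.
\end{abstract}

\maketitle

\section{Introduction}

To replace a neighborhood of a configuration of surfaces in a symplectic $4$--manifold, one needs a convex boundary along which to cut and a usable description of the contact structure on it. Gay and Mark \cite{GM} supplied both by means of a Lefschetz fibration on the neighborhood. Their theorem requires the plumbing graph to have no bad vertices, which already excludes $D_4$. We remove this requirement.

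Let $\C=C_1\cup\dots\cup C_n$ be a connected union of closed, connected, embedded symplectic surfaces in $(X,\omega)$, meeting positively and transversely with no triple points. Let $\Gamma$ be its plumbing graph, which may have cycles and multiple edges. Write $g_v$ for the genus of $C_v$, $-m_v$ for its square and $d_v$ for the valence of $v$. The vertex $v$ is \emph{bad} if $m_v<d_v$. We assume throughout that the intersection form $Q$ is negative definite.

When all $m_v\geq2$, define a surface $\Sigma$ as follows. Let $\Sigma_v$ be an oriented surface of genus $g_v$ with $m_v$ boundary components. Let $c_{v,1},\dots,c_{v,m_v}$ be curves parallel to these components, with the boundary orientation. Choose $d_v$ disjoint parallel arcs from the first component to the second, one for each edge at $v$. For each edge joining $v<v'$, plumb $\Sigma_v$ to $\Sigma_{v'}$ by identifying rectangular neighborhoods of the two arcs through a quarter turn. Of the two possible turns, use the one for which $c_{v,1}\cdot c_{v',1}=-1$ in the rectangle. The result is $\Sigma$. Order its curves as
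\begin{equation}\label{word}
c_{1,1},\dots,c_{n,1},\quad c_{1,2},\dots,c_{n,2},\quad\text{then all }c_{v,j}\text{ with }j\geq3,
\end{equation}
and let $\phi_\Gamma$ be the composition of the right Dehn twists along them, applied in this order.

\begin{theorem}\label{main}
\begin{enumerate}
\item Inside any neighborhood of $\C$ there is a neighborhood $Z$ of $\C$ with strongly convex boundary and a Lefschetz fibration $\pi:Z\to D^2$ with $\omega$--symplectic fibers. The open book of $\pi$ supports the contact structure on $\partial Z$.
\item Suppose that the intersections are $\omega$--orthogonal and that all $m_v\geq2$. Then $\pi$ can be chosen with regular fiber $\Sigma$ and with vanishing cycles \eqref{word}, listed counterclockwise. Its open book is $(\Sigma,\phi_\Gamma)$.
\end{enumerate}
\end{theorem}

In \cite{GM}, $\C$ is the union of the closed components of one singular fiber. That feature cannot survive at a bad vertex, since it gives $0=C_v\cdot[\text{fiber}]\geq d_v-m_v$. A different fibration is therefore needed. We do not obtain explicit vanishing cycles in the full generality of part (1).

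Here is how the theorem compares with earlier work. Convex neighborhoods of orthogonal negative definite configurations are due to Gay and Stipsicz \cite{GS}. Park and Stipsicz \cite{PS} found horizontal open books on their boundaries and identified the contact structure as the Milnor fillable one, but did not fiber the neighborhoods. Portilla Cuadrado \cite{Po} showed, nonconstructively, that Milnor monodromies have positive factorizations. For trees of spheres with bad vertices, Etnyre and Ozbagci \cite{EO} built open books from Legendrian diagrams. Bhupal and Ozbagci \cite{BO} recently gave a Legendrian diagram of the Milnor fillable structure for trees of spheres with all $m_v\geq2$. Choi \cite{Ch} constructed genus one Lefschetz fibrations on certain star-shaped plumbings with a bad vertex. These results concern the boundary, the smooth plumbing or a Stein structure on it. Theorem \ref{main} concerns the given form $\omega$ on an arbitrarily small neighborhood, and its formula allows any number of bad vertices, any genera and any cycles.

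The surgery application of \cite{GM}, which was motivated by the relations of \cite{EMV}, now extends to graphs with bad vertices.

\begin{cor}
In case (2), suppose that $\phi_\Gamma$ is also a product of right Dehn twists along homologically essential curves $c_1',\dots,c_k'$. Let $Z'$ be the Lefschetz fibration with fiber $\Sigma$ and these vanishing cycles. Then $\omega$ extends from $X\setminus Z$ to a symplectic form on $(X\setminus Z)\cup Z'$.
\end{cor}

\begin{proof}
The manifold $Z'$ is a Stein filling of the contact structure supported by its open book \cite{AO,LP,Pl}. By the theorem this is the contact structure on $\partial Z$. After rescaling $Z'$ and inserting a piece of the symplectization, the forms match.
\end{proof}

For example, take a $(-2)$--sphere meeting three disjoint spheres of squares $-p,-q,-r\leq-2$. Then $\Sigma$ is a torus with $p+q+r-3$ holes, and there are $p+q+r+2$ vanishing cycles. For $D_4$ the list \eqref{word} runs twice through the cores of four plumbed annuli. More generally, part (2) applies to the minimal resolution graph of every rational surface singularity. Together with \cite{PS}, it gives an explicit positively factored open book for the Milnor fillable structure on each such link.

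\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{general}. For part (2), Theorem \ref{model} constructs a fibration with the stated fiber and vanishing cycles and deforms it to a standard symplectic plumbing with the areas of $\C$. Theorem \ref{thin} then places the fibration on arbitrarily small convex neighborhoods of the configuration in that plumbing. Orthogonal configurations with the same graph, genera, squares and areas have symplectomorphic neighborhoods \cite{GS}, so the result transfers to $X$.
\end{proof}

\subsection*{Additional remarks}
Part (2) starts from a Lagrangian plumbing of spheres, fibered so that the spheres are matching cycles. Fibrations of this kind are familiar; see \cite{Le} for plumbings along trees. Genera and weights are inserted by Gompf sums \cite{Go} along sections, using the toric picture of a Lefschetz singularity as in \cite{GM}. The passage from Lagrangian to symplectic surfaces imitates hyperk\"ahler rotation, and the neighborhood is made small by inflation in the sense of \cite{LM}. The main work is to retain convexity during these last two steps. Part (1) has a separate and shorter proof. It combines the Morsification strategy of \cite{Po}, based on \cite{BdO}, with a convexity estimate in the manner of McLean \cite{Mc}.

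\section{Convex Lefschetz Domains}

Write $dA$ for the standard area form on $\cee$. The total space of a Lefschetz fibration $\pi:E\to D^2$ has a vertical face $\pi^{-1}(\partial D^2)$ and a horizontal face on which $\pi$ is a submersion. A fiber may contain several critical points. The fibration is \emph{symplectic} if $\omega\wedge\pi^*dA>0$ at regular points and $\omega$ tames the complex structure of a Lefschetz chart at each critical point. The boundary is \emph{strongly convex} if $\omega$ has a primitive $\lambda$ near $\partial E$ whose Liouville field points out of both faces. If moreover $\lambda$ is positive on the boundary of each fiber, we call $E$ a \emph{convex Lefschetz domain}. Corners are rounded when we speak of the contact boundary, and ``supports'' is meant up to isotopy.

We first need to slow down Liouville fields on surfaces. In Darboux coordinates $(x,y)$, suppose that $\lambda$ has Liouville field
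\begin{equation}\label{strip}
U=b(x)\,\partial_x+(1-b'(x))\,y\,\partial_y,\qquad b'\leq\tfrac12 .
\end{equation}
Let $b_1'\leq\frac12$. Let $q(y)$ have small support, with $q=y$ near $0$, $0\leq q/y\leq1$ and $q'\leq1$. Subtracting $d((b-b_1)q)$ from $\lambda$ changes the field to
\begin{equation}\label{slow}
\big(b_1+(1-q')(b-b_1)\big)\partial_x+\big((1-b')(y-q)+(1-b_1')q\big)\partial_y .
\end{equation}
Near $y=0$ this is \eqref{strip} with $b_1$ in place of $b$. Throughout the strip, $\log|y|$ grows at rate at least $\frac12$.

A Liouville form on a compact surface $F$ is a \emph{ribbon form} with spine a graph $G$ if its field is radial in Darboux coordinates near each vertex, has the form \eqref{strip} along each edge $\{y=0\}$, and carries every point outside $G$ to $\partial F$. Gluing disks and strips gives a ribbon form on any surface with boundary, with prescribed points among the vertices.

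\begin{lemma}\label{slowlemma}
Let $\lambda$ be a ribbon form. There are arbitrarily $C^0$--small functions $u$, vanishing on $G$ and near the vertices and $\partial F$, such that the Liouville field $U'$ of $\lambda-du$ is tangent to $G$, is arbitrarily small along $G$, and carries every other point to $\partial F$.
\end{lemma}

\begin{proof}
Apply \eqref{slow} on each edge, with $b_1$ small and equal to $b$ near the ends. Take small disks about the vertices on which $u=0$, and thin strips containing the support of $u$. The field $U'$ points out of each disk and out of the union of the disks and strips. An orbit not in $G$ leaves this union because $|y|$ grows, and afterwards it follows $U$.
\end{proof}

Let $\alpha$ be a contact form on a closed $3$--manifold $Y$, and let $f=re^{i\vartheta}$ be a smooth map from $Y$ onto the unit disk. Call $(\alpha,f)$ \emph{adapted} if
\begin{equation}\label{adapted}
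\alpha\wedge f^*dA>0\ \text{ where } r<1,\qquad d\vartheta\wedge d\alpha>0\ \text{ where } r=1.
\end{equation}
Note that $dr=0$ where $r=1$. Rounding the corner of a convex Lefschetz domain gives an adapted pair $(\lambda|_Y,\pi|_Y)$. Here $M=\{r=1\}$ is the mapping torus of the fiber $F$, and its complement is a union of solid tori.

By \emph{sections} $S$ of a convex Lefschetz domain we mean finitely many disjoint sections, possibly none, which miss the horizontal face, are positively symplectic, and are tangent to the Liouville field near $\partial E$. Put $\gamma=\partial S$. In a path of adapted pairs we always require that $r$, $\alpha$ and $d\vartheta$ be positive on $\gamma$.

The standard contact form of an open book \cite[\S7.3]{Ge} can be chosen as follows. Take a ribbon form $\lambda_F$ with the points of $\gamma\cap F$ among its vertices. Represent the monodromy by a map $\phi$ which is the identity near these points and $\partial F$, with $\phi^*\lambda_F=\lambda_F+dT$. (Giroux's correction to an exact map is supported where $\phi\neq\mathrm{id}$.) Add a constant to $T$ so that $T>3$ and $T-1>dT(U)$. Then
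\begin{equation}\label{normal}
M=\{0\leq z\leq T(x)\}/\,(x,T(x))\sim(\phi(x),0),\qquad \alpha_1=dz+\lambda_F .
\end{equation}
We arrange $\partial_z\vartheta>0$, with $\vartheta=z$ for $0\leq z\leq3$. After the usual extension over the solid tori, $(\alpha_1,\pi|_Y)$ is adapted and $\gamma$ consists of Reeb orbits.

\begin{lemma}\label{support}
For a convex Lefschetz domain, $(\lambda|_Y,\pi|_Y)$ and $(\alpha_1,\pi|_Y)$ are joined by a path of adapted pairs. In particular the open book of $\pi$ supports the contact structure on $Y$.
\end{lemma}

\begin{proof}
The convex combinations $\alpha_s$ of the two forms satisfy \eqref{adapted}. So do the forms $\alpha_s+N(e^{kr^2}-1)\,d\vartheta$. The added term changes $\alpha_s\wedge d\alpha_s$ by
\[
2kNe^{kr^2}\Big(\alpha_s\wedge f^*dA+\frac{1-e^{-kr^2}}{2k}\,d\vartheta\wedge d\alpha_s\Big).
\]
The bracket is positive on a fixed neighborhood of $\{r=1\}$. It is positive elsewhere for large $k$, since $d\vartheta=O(1/r)$ and the second summand tends uniformly to zero. Increase $N$ from $0$, then move $s$ from $0$ to $1$, and then decrease $N$ to $0$.
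\end{proof}

The next theorem says that the shape of the boundary can be prescribed. Write $\widehat E$ and $\widehat S$ for the completions of $E$ and $S$.

\begin{theorem}\label{shape}
Let $E$ be a convex Lefschetz domain with sections $S$ and contact boundary $(Y,\xi)$. Let $\alpha'$ be any contact form for the cooriented structure $\xi$ for which $\gamma$ consists of Reeb orbits. Write the end of $\widehat E$ with primitive $e^t\alpha'$. For all large $K$ there are a map $\Pi:\{t\leq K\}\to\cee$ and a number $R$ with the following properties.
\begin{itemize}
\item For small $\delta>0$, $\Pi$ makes $Z_\delta=\{t\leq K,\ |\Pi|\leq R-\delta\}$ a convex Lefschetz domain with the same fiber and vanishing cycles as $E$.
\item The form $\Pi^*dA$ is positive on $\widehat S$.
\item As $\delta\to0$, both faces of $Z_\delta$ become $C^1$--close to $\{t=K\}$.
\end{itemize}
\end{theorem}

\begin{proof}
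We first join $(\lambda|_Y,\pi|_Y)$ to an adapted pair with contact form $\alpha'$, keeping the contact structure fixed. By Lemma \ref{support}, Gray's theorem and isotopy extension for transverse links, we may start from $\alpha=\alpha_1$ as in \eqref{normal}. Write $\alpha'=e^h\alpha$. Since $\gamma$ is a Reeb orbit of both forms, $dh|_\xi=0$ along $\gamma$.

\emph{Step 1: matching the forms near one spine.} Use Lemma \ref{slowlemma} to find $u$ with $|dh(U')|<1$ along $G\times\{2\}$. On the surface $F'=\{z=2-u\}$ the form $\alpha$ restricts to $\lambda_F-du$. Hence for $0\leq s\leq1$,
\begin{equation}\label{tilt}
d(e^{sh}\alpha)|_{F'}=e^{sh}\big(1+s\,dh(U')\big)\,d\lambda_F>0\quad\text{along }G\times\{2\}.
\end{equation}
Thus the Reeb field $R_s$ of $e^{sh}\alpha$ is transverse to $F'$ there. Near $G\times\{2\}$, solve $dH_s(R_s)=-h$ with $H_s|_{F'}=0$. Let $\Xi_s$ be the contact field with $e^{sh}\alpha(\Xi_s)=H_s$. Its flow pulls $e^{sh}\alpha$ back to $\alpha$.

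On $F'$ the field $\Xi_s$ is a multiple of $U'$, so it preserves $G\times\{2\}$. At $\gamma\cap F'$ we have $TF'=\xi$, and hence $dH_s|_\xi=0$. This persists along $\gamma$ because ${\mathcal L}_{R_s}dH_s=-dh$. Thus $\Xi_s$ is tangent to $\gamma$. Cut off $H_s$ by a function which depends only on $z$ near $\gamma$. We get a contact isotopy preserving $\gamma$ whose final map pulls $\alpha'$ back to $\alpha$ near $G\times\{2\}$.

\emph{Step 2: matching them on most of $M$.} The block $\{2\leq z\leq T(x)+1\}$ embeds in $M$, with complement $F\times(1,2)$. On the block, the backward flow of $(z-2)\partial_z+U$ multiplies $\alpha$ by constants. It maps the block into itself, since $T-1>dT(U)$, and contracts it towards $G\times\{2\}$. Extend its contact Hamiltonian $z-2$ to $Y$, again as a function of $z$ near $\gamma$. Composing with Step 1 gives a contactomorphism $g$, contact isotopic to the identity through maps preserving $\gamma$, and a constant $c>0$ such that
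\[
\alpha''=c\,g^*\alpha'=e^{h''}\alpha,\qquad h''=0\text{ on the block}.
\]

\emph{Step 3: tilting the remaining pages.} Apply Lemma \ref{slowlemma} again, now with $|dh''(U')|<1$ on $G\times[1,2]$. Let $\chi(z)$ be supported in $(0,3)$ and equal to $1$ on $[\frac12,\frac52]$. Deform $\vartheta$ linearly to $\vartheta'=\vartheta+\chi u$. For small $u$ the $z$--derivative stays positive, so the pairs stay adapted.

Define $\Xi$ on $\{r>0\}$ by $\iota_\Xi(\alpha\wedge d\alpha)=\alpha\wedge d\vartheta'$. It is tangent to the new pages, and on $M$ it is a positive multiple of their Liouville field. Where $0<r<1$, the first condition of \eqref{adapted} says exactly that $dr(\Xi)<0$. Cut off $\Xi$ near $\{r=0\}$ and let $\psi_s$ be its flow. Then $f_s=(r\circ\psi_s)e^{i\vartheta'}$ is adapted to $\alpha$ for all $s\geq0$. The set $\{|f_s|=1\}=\psi_{-s}(M)$ decreases to the union of the skeleta of the pages.

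On this union $d\vartheta'\wedge d\alpha''>0$. In the block this holds because $\alpha''=\alpha$. A page meeting $F\times(1,2)$ is a graph $\{z=\mathrm{const}-u\}$ with skeleton $G\times\{\mathrm{const}\}$, and there the computation \eqref{tilt} applies. So $(\alpha'',f_s)$ is adapted for large $s$. Interpolate linearly from $\alpha$ to $\alpha''$, and then use the contact isotopy and a rescaling to reach $\alpha'$.

\emph{Step 4: extending the fibration.} Denote the whole path by $(\alpha_s,f_s)$, $0\leq s\leq1$. By \eqref{adapted} and compactness, for a small $\kappa>0$ we have
\[
\Theta_s=\alpha_s\wedge f_s^*dA+\kappa\,r_s^2\,d\vartheta_s\wedge d\alpha_s>0\quad\text{for all }s.
\]
Let $s(t)$ increase slowly from $0$ to $1$ on $[0,K]$ and be constant near the ends. The region between $Y$ and the hypersurface with contact form $e^K\alpha'$ is $[0,K]\times Y$ with primitive $e^t\alpha_{s(t)}$. Put $\Pi=e^{\kappa t}f_{s(t)}$ there, and $\Pi=\pi$ inside $Y$. Then
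\[
\omega\wedge\Pi^*dA=e^{(1+2\kappa)t}\big(dt\wedge\Theta_{s}+O(s')\big)>0.
\]
Similarly $\Pi^*dA=e^{2\kappa t}(\kappa r_s^2\,dt\wedge d\vartheta_s+O(s'))$ is positive on $[0,K]\times\gamma$. Both inequalities are affine in $\partial_t\Pi$, so they survive smoothing the crease at $t=0$.

Take $R=e^{\kappa K}$. By \eqref{adapted}, $\Pi$ is a submersion on the horizontal face of $Z_\delta$ and the primitive is positive on fiber boundaries. The vertical face is the graph $t=\kappa^{-1}\log((R-\delta)/r_1)$ over $\{r_1\geq1-\delta/R\}$. It is $C^1$--close to $\{t=K\}$ because $dr_1=0$ where $r_1=1$. Finally, over a disk in the interior of $D^2$ containing the critical values, we have only attached collars to the fibers of $\pi$.
\end{proof}

\section{Thin Plumbings}

Let $2\pi B_v$ be the area of $C_v$. Since $Q$ is negative definite, the solution of $-Q\mathbf a=\mathbf B$ has positive entries \cite[Lemma 3.3]{GS}. Explicitly,
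\begin{equation}\label{weights}
m_va_v-\sum_{v'}a_{v'}=B_v,
\end{equation}
where the sum runs over the edges at $v$.

Let $W$ be a plumbing of disk bundles according to $\Gamma$, and denote the zero sections again by $C_v$. Fix a point $o_v\in C_v$ away from the nodes, and let $S$ be the union of the fibers over these points. Given Hermitian norms, write $\rho_v$ for half the squared norm and $\theta_v$ for the fiber angle. A $1$--form $\lambda$ on $W\setminus\C$ is \emph{standard with constant} $c>0$ if
\[
\lambda=(ca_v+\rho_v)A_v+\lambda_v
\]
over the complement of the nodes in $C_v$, where:
\begin{itemize}
\item $A_v$ is a connection form with $dA_v\geq0$;
\item $\lambda_v$ is pulled back from the base, vanishes near $o_v$, and $ca_v\,dA_v+d\lambda_v>0$;
\item near each node, $\lambda=(ca_v+\rho_v)\,d\theta_v+(ca_{v'}+\rho_{v'})\,d\theta_{v'}$.
\end{itemize}
This is a version of the models in \cite{GS,GM}. The form $d\lambda$ extends symplectically over $\C$, the intersections are orthogonal, and $C_v$ has area $2\pi cB_v$. Dividing by $c$ and rescaling the norms reduces to $c=1$.

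Call a pair $(\omega,\lambda)$ on $W$ \emph{admissible} if $\omega$ is symplectic, $\int_{C_v}\omega=2\pi B_v$, $S$ is symplectic, and $\lambda$ is a primitive near $\partial W$ whose Liouville field points outward and is tangent to $S$.

\begin{theorem}\label{thin}
Let $(\omega_s,\lambda_s)$, $0\leq s\leq1$, be admissible, with $\lambda_1$ standard and $\omega_1=d\lambda_1$ off $\C$. Suppose that the completion of $(W,S)$ for $s=0$ is that of a convex Lefschetz domain $E$ with sections. Then every neighborhood of $\C$ in $(W,\omega_1)$ contains a strongly convex neighborhood with a symplectic Lefschetz fibration having the fiber and vanishing cycles of $E$. Its open book supports the boundary contact structure.
\end{theorem}

\begin{proof}
By Gray's theorem and transverse isotopy extension, identify the completions, preserving $\widehat S$, so that $\lambda_s$ is independent of $s$ outside a compact set. The map $H^2_c(\widehat W;\mathbb R)\to H^2(\widehat W;\mathbb R)$ is given by $Q$ and is injective. Hence $\dot\omega_s$ has a compactly supported primitive. Add the differential of a function vanishing on $\widehat S$ so that this primitive annihilates the $\omega_s$--orthogonal complement of $T\widehat S$. The Moser flow then preserves $\widehat S$. We may therefore identify $(\widehat E,\widehat S)$ with the completion of the standard structure, which we now call $(\omega,\lambda)$, with the primitives agreeing outside a compact set.

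Let $W_0\subset W$ be a thin tube $\{\min\rho_v\leq\mathrm{const}\}$, with its corners rounded in the $(\rho_v,\rho_{v'})$--planes. The Liouville field $V$ satisfies $d\rho_v(V)=a_v+\rho_v$, so $W_0$ has the same completion as $W$. The Reeb field $R'$ of $\alpha'=\lambda|_{\partial W_0}$ is a positive multiple of $\partial_{\theta_v}$ away from the nodes. Near a node it is a nonnegative combination of $\partial_{\theta_v}$ and $\partial_{\theta_{v'}}$. Apply Theorem \ref{shape} to $\alpha'$ to obtain $K$ and $\Pi$.

Let $\tau$ be the pullback of nonnegative $2$--forms on the $C_v$, supported very near $o_v$, with integrals $2\pi B_v$. Since $V$ is vertical there, $\tau$ extends over the end as the pullback of a nonnegative multiple of $d\alpha'$. For small support, $\tau$ vanishes near the critical points and $\tau\wedge\Pi^*dA\geq0$, because $\Pi^*dA>0$ on $\widehat S$. Also $\omega\wedge\tau\geq0$ and $\tau^2=0$. So $\Pi$ is a symplectic Lefschetz fibration for $\omega+T\tau$, for all $T\geq0$.

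By \eqref{weights}, $\tau=d\beta$ on $W_0\setminus\C$, where $\beta-a_vA_v$ is pulled back from the base and $\beta=a_v\,d\theta_v+a_{v'}\,d\theta_{v'}$ near the nodes. The form $\mu=\lambda-\beta$ is smooth across $\C$. Both $\beta$ and $\mu$ are positive on $R'$, so
\begin{equation}\label{betaR}
0<\beta(R')<1.
\end{equation}
Since $\iota_V\tau=0$, near $\partial W_0=\{t=0\}$ we have $\beta=\beta|_{\partial W_0}+df$ with $f=0$ on $\partial W_0$. Extend $f$, cutting it off for small $t>0$. This extends $\beta$ over the end, with $d\beta=\tau$ and with \eqref{betaR} holding uniformly.

On $\{t=K\}$ the forms $\lambda\wedge\omega$, $\beta\wedge\omega$, $\lambda\wedge d\alpha'$ and $\beta\wedge d\alpha'$ are positive. Fix $\delta$ so small that they are positive on both faces of $Z_\delta$, and that $\C\subset\operatorname{int}Z_\delta$. Then
\[
(\lambda+T\beta)\wedge(\omega+T\tau)>0
\]
on both faces for every $T\geq0$. So $Z_\delta$ stays strongly convex. Its open book supports the contact structure, by Lemma \ref{support} and Gray's theorem.

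It remains to make $Z_\delta$ small. Put $\Omega_s=e^{-s}d\mu+\tau$. This is a multiple of $\omega+(e^s-1)\tau$, and $\Omega_0=\omega$. Define $\Xi_s$ by $\iota_{\Xi_s}\Omega_s=e^{-s}\mu$, so that its flow satisfies $\psi_s^*\Omega_s=\omega$. Evaluating on $\partial_{\theta_v}$ in $W_0$, and on $R'$ in the end, gives
\[
d\rho_v(\Xi_s)=\rho_v,\qquad dt(\Xi_s)=1-e^{-t}\beta(R').
\]
By \eqref{betaR} the last quantity lies between a positive constant and $1$. Thus the flow is complete and preserves $\C$. For large $s$, $\psi_s^{-1}$ embeds $(Z_\delta,\Omega_s)$ symplectically in any given neighborhood of $\C$.
\end{proof}

\section{Lefschetz Fibrations}

\begin{theorem}\label{model}
If all $m_v\geq2$, then the hypotheses of Theorem \ref{thin} hold for a domain with fiber $\Sigma$ and vanishing cycles \eqref{word}.
\end{theorem}

The proof occupies this section. In local complex coordinates $(z,w)$ we write $z=re^{i\varphi}$ and $\theta=\arg w$. We normalize $d^c$ by $d^c\log|w|=d\theta$.

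\subsection*{Weights and norms}
Let $L_v$ be the sphere obtained by adding two poles to the cylinder $\cee/2\pi\mathbb Z$, with coordinate $z_v$. Write its covectors as $w_v\,dz_v$. On one half of the real circle mark a \emph{node} for each edge at $v$. On the other half mark $m_v-1$ \emph{special points}, namely one \emph{genus point} and $m_v-2$ \emph{twist points}. Near a marked point, coordinates are centered there. Choose $0\leq\vartheta_1<\dots<\vartheta_n<\pi$, and at a node leading to $v'$ put $k=\sin(\vartheta_{v'}-\vartheta_v)$.

Give each marked point a weight $h$. At a node leading to $v'$, take $h=a_{v'}$. At the genus point, take $h>0$ small. At the twist points, take $h\in(-a_v,0)$ close to $-a_v$. Since $B_v>0$, \eqref{weights} lets us arrange that the weights on $L_v$ sum to less than $2a_v$.

Fix $r_1<\frac13$ so that the disks of radius $3r_1$ about the marked points are disjoint. Off the marked points, choose a Hermitian norm $\|w\|=|w|e^{\psi}$ on $T^*L_v$ with $dd^c\psi\geq0$, strictly outside the disks of radius $r_1$, and with
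\begin{equation}\label{monomial}
\|w\|^{a_v}=\mathrm{const}\cdot|w|^{a_v}|z|^h\quad\text{near each marked point}.
\end{equation}
To find it, recall that $T^*L_v$ has degree $-2$. So there is a norm for which $\psi$ has logarithmic poles with coefficients slightly larger than $h/a_v$ and is strictly subharmonic elsewhere. Near each marked point, take a regularized maximum of $\psi$ and $(h/a_v)\log|z|-N$. Any large $N$ works. We may therefore take the constant at each node to be $c_0|k|^{a_{v'}}$, with one $c_0$ for all nodes.

\subsection*{A Lagrangian plumbing}
Fix $\eta>0$, small in terms of these choices. Take thin annuli with coordinates $(x_v,y_v)$ about the real circles. Glue them at the nodes by $(x_{v'},y_{v'})=(-y_v/k,\ kx_v)$. Give the result a ribbon form $\lambda_F$ whose spine is the union of the circles and whose vertices are the marked points. We choose the functions $b_v$ of \eqref{strip} to be supported near the marked points, with $|b_v|\leq\eta$ and $0\leq b_v(x)/x\leq\frac12$. Let $F$ be a large domain in the completion of this surface.

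On $\cee$ write $\zeta=e^{i\vartheta_v}(t_v+i\sigma_v)$. Start from the radial Liouville form. Along each line $\sigma_v=0$, use \eqref{slow} to replace $t/2$ by an odd function $b_0(t)$ which equals $t/2$ near $0$, equals $\eta$ for $t\geq1$, and has $0\leq b_0'\leq\frac12$. The field of the resulting form $\lambda_\cee$ strictly increases $|\zeta|$ off the origin. On $F\times\cee$ put
\[
\lambda=\lambda_F+\lambda_\cee-\sum_v d\big(\chi(t_v)\chi_0(\sigma_v)\,b_v(x_v)\,q(y_v)\big),\qquad\omega=d\lambda .
\]
Here $\chi$ vanishes for $|t|\leq1$ and equals $1$ for $|t|\geq2$, and $\chi_0$ is a narrow bump equal to $1$ near $0$. The function $q$ is as in \eqref{slow}, with support so small that the Liouville field $V$ still increases $|\zeta|$.

Set $z_v=x_v+it_v$ and $w_v=y_v-i\sigma_v$. For small $w_v$,
\begin{equation}\label{cotangent}
\omega=\re(dz_v\wedge dw_v),\qquad\lambda=-\re(w_v\,dz_v)+d\re(w_v\nu),
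\end{equation}
where $\nu=(1-\chi(t))b_v(x)+ib_0(t)$. Thus $V$ is the sum of the fiberwise Euler field of $T^*L_v$ and the cotangent lift of the vector field $\nu$. It is radial near each marked point.

At the end $t_v\to+\infty$ use the cotangent coordinates $(z',w')=(e^{iz_v},-iw_ve^{-iz_v})$, and glue in a small ball about $z'=w'=0$. The form $\lambda$ extends, with $V=(-\eta z',(1+\eta)w')$. In these coordinates $\partial_t=(-z',w')$ and $\sigma_v=-\re(z'w')$. Let $\kappa(s)\geq0$ have small support in $[0,\infty)$, be affine and positive near $0$, and have $\kappa'<0$ wherever $\kappa>0$ and $\kappa'>-1$ everywhere. Put
\[
g=|z'|^2+\kappa(|z'|^2+|w'|^2),\qquad \pi=e^{i\vartheta_v}\big(-\tfrac12\log g+i\sigma_v\big)\quad\text{on }\{g>0\}.
\]
This agrees with $\pi=\zeta$ off the support of $\kappa$. Treat the other ends in the same way, after replacing $(z_v,w_v)$ by $(-z_v,-w_v)$ and $\vartheta_v$ by $\vartheta_v+\pi$.

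Both $\partial_tg$ and $dg(V)$ are negative on $\{g>0\}$ away from the pole. As $\partial_t$ is the Hamiltonian field of $\sigma_v$, the fibers of $\pi$ are symplectic. Also $V$ increases $|\pi|$ there. Near the pole, write $z'=q_1+iq_2$, $w'=p_1-ip_2$ and $g=g(0)+A^2|z'|^2-B^2|w'|^2$ with $A,B>0$. Then
\[
g(0)-g+2iAB\,\sigma_v=\textstyle\sum_j(Bp_j-iAq_j)^2,
\]
so the pole is a Lefschetz critical point in coordinates compatible with $\omega$.

For large $R$, then, $E_0=\{|\pi|\leq R\}$ is a convex Lefschetz domain. Each $L_v$ is a Lagrangian sphere in it, lying over the segment between two critical values on the line $\sigma_v=0$. A forward orbit of $V$ that stays in $E_0$ lies in the spine of the central fiber or converges to a pole. So the skeleton of $E_0$ is $\bigcup L_v$.

\subsection*{Sums along sections}
At a special point put $z=z_v+iy_v$, $w=w_v$ and $\tilde w=w-i\bar z$. Then
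\begin{equation}\label{special}
\omega=\re(dz\wedge dw)+dA_w=dA_z+dA_{\tilde w}.
\end{equation}
The plane $\{z=0\}=\{x_v=0,\ y_v=-t_v\}$ is locally $V$--invariant. Along $\{x_v=0\}$ the field $V$ covers the field of $\lambda_\cee$, because $b_v(0)=0$. Hence the plane flows out to a symplectic section. Since $|y_v|$ grows along the flow, the section misses the balls at the poles if these are small. We choose $F$ large enough that it misses the horizontal face. On it $y_v<0$ over the positive $t_v$--axis and $y_v>0$ over the negative axis. Thus the two vanishing cycles of $L_v$ pass on opposite sides of the special points.

Extend $(z,\tilde w)$ along each section by the flow, so that $V$ is radial and $\omega=dA_z+dA_{\tilde w}$ near the whole section. The section is a star-shaped domain in the $\tilde w$--plane. Replace $\pi(z,\tilde w)$ by $\pi(\chi_1(r)z,\tilde w)$, where $\chi_1$ increases from $0$ near $r=0$ to $1$ at a small radius, with $r\chi_1'$ small. The fibers are symplectic when
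\[
\det\partial_{\tilde w}\pi+\chi_1(\chi_1+r\chi_1')\det\partial_z\pi>0 .
\]
This holds, since along the section both $\det\partial_{\tilde w}\pi$ and $\det\partial_{\tilde w}\pi+\det\partial_z\pi$ are positive. The vertical face stays transverse to $V$, as $d\pi(V)$ changes by $O(r)$. Now $\pi=\pi(\tilde w)$ on a tube $\{r\leq r_3\}$. The radius $r_3$ may be taken as small as we wish, and is fixed in Lemma \ref{tube}. We modify these tubes as follows, writing $\rho$ for half the squared modulus of the fiber coordinate.

At the genus point, replace the disk $\{r\leq r_3\}$ by a surface of genus $g_v$. Give it a Liouville form $\lambda'$ which equals $\frac12r^2d\varphi$ near the boundary and vanishes at a point $o_v$. Use $\lambda=\lambda'+\rho\,d\theta$ and keep the formula for $\pi$.

At a twist point, reglue the tube using a new fiber coordinate $\hat w$, with $\tilde w=e^{i\varphi}\hat w$ near $r=r_3$. With $\theta=\arg\hat w$, put
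\[
\lambda=\rho\,(d\theta+\chi_2(r)\,d\varphi)+\tfrac12r^2d\varphi,\qquad \pi=\pi\big(f(r)e^{i\varphi}\hat w\big).
\]
Here $\chi_2$ and $f$ are nondecreasing and equal to $1$ near $r_3$, while $\chi_2=0$ and $f=r$ near $0$. Truncate at a large value of $\rho$. On a regular fiber $\theta+\varphi$ is constant and $\rho$ is a nonincreasing function of $r$. There $\lambda=(\frac12r^2-(1-\chi_2)\rho)\,d\varphi$. So the fiber is symplectic, and $\lambda$ is positive on its new boundary circle. The field $V$ preserves both angles and satisfies $d\rho(V)=\rho$ and $dr(V)\geq0$, so both faces are convex. This operation adds a hole to the fiber, and one critical point, of the form $z\hat w$, whose vanishing cycle encircles the hole.

The result is an exact convex Lefschetz domain $E$, with sections $S$ over the points $o_v$. The annulus of $v$ has become $\Sigma_v$. The rays of angles $\vartheta_v$ and $\vartheta_v+\pi$ have vanishing cycles $c_{v,1}$ and $c_{v,2}$. At a node $\partial_{x_{v'}}=-k\,\partial_{y_v}$, which gives $c_{v,1}\cdot c_{v',1}=-1$ for $v<v'$. The remaining cycles are parallel to $\partial\Sigma$, so their place in the list is immaterial. Thus $E$ has fiber $\Sigma$ and vanishing cycles \eqref{word}.

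\subsection*{The deformation}
We now cut $E$ down to a plumbing on whose boundary the contact form can be deformed linearly.

\begin{lemma}\label{tube}
For suitable $\eta$ and $r_3$ there are a plumbing $W\subset E$ of disk bundles according to $\Gamma$, with rotation invariant boundary $Y$, and a $1$--form $\beta$ on $W\setminus\C$, with the following properties.
\begin{enumerate}
\item The field $V$ points out of $W$ and carries $Y$ to $\partial E$. The form $\omega$ is nonnegative on the disk fibers.
\item Over $C_v$ minus the nodes, $\beta/a_v$ is a connection form and $\tau=d\beta\geq0$. At $o_v$ we have $\tau>0$ and $\beta=a_v\,d\theta$.
\item Over a disk about each node there are plumbing coordinates in which $\omega=\re(dz\wedge dw)$, $\beta=a_v\,d\theta+a_{v'}\,d\varphi$, and $Y$ is a level set of $|w|^{a_v}|z|^{a_{v'}}$.
\item On $Y$ we have $\beta\wedge\omega\geq0$, except on a compact set where $\tau>0$.
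\item The form $\lambda+s\beta$ is a positive contact form on $Y$ for every $s\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Coordinates.} Define tubular coordinates about $L_v$ by $(z_v,w_v)=(z+M(z)w,\ w)$. The real linear map $M(z)$ vanishes outside the disks of radius $3r_1$. In each disk it is a nonnegative bump function, equal to $1$ for $r\leq2r_1$, times a constant map. At a special point this map is $w\mapsto-i\re w$, as in \eqref{special}. At a node it is the map whose graph is the Lagrangian $L_{v'}$. Then $\omega\geq0$ on the fibers $\{z=\mathrm{const}\}$. For $r\leq2r_1$ the form $\omega$ is $\re(dz\wedge dw)$ at a node and is given by \eqref{special} at a special point. In both cases it is nonnegative on complex lines.

At a node, the gluing formulas give $w_{v'}=kz_v$ on $L_v$. Since $z$ and $w_{v'}$ are linear and vanish on $L_{v'}$, we have $w_{v'}=kz$. The same holds with $v$ and $v'$ exchanged, so the tubular neighborhoods are plumbed.

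Away from the special points, define
\[
Y=\{\|w\|^{a_v}=\epsilon\},\qquad\beta=a_v\,d^c\log\|w\|=a_v(d\theta+d^c\psi),
\]
with $\epsilon$ small in terms of $\eta$. By \eqref{monomial} and the choice of constants, the two definitions agree at each node, and (3) holds. The kernel of $\beta|_Y$ is the complex tangent line in the coordinates $(z,w)$. Hence $\beta\wedge\omega\geq0$ for $r\leq2r_1$. Elsewhere $\tau>0$, and $\omega$ differs from $\re(dz\wedge dw)$ by $\re(d(Mw)\wedge dw)$. So there $\beta\wedge\omega=O(|w|^2)\,\mathrm{vol}$, where $\mathrm{vol}=dA_z\wedge d\theta$. (At the poles use $z',w'$.)

\emph{Transversality.} Where $V$ is radial, $V\log\|w\|=\frac12(1+h/a_v)>0$. Elsewhere we use \eqref{cotangent}. The symmetric part of $D\nu$ is at most $\frac12+O(\eta)$, so $V\log|w|\geq\frac12-O(\eta)$. Where \eqref{monomial} holds we have $0\leq\nu(\log r)\leq\frac12$, and so $d\psi(\nu)\geq\min(0,h/2a_v)>-\frac12$. On the rest of $L_v$, $d\psi(\nu)=O(\eta)$. The remaining errors tend to zero with $\epsilon$. Thus $V\log\|w\|$ is bounded below by a positive constant independent of $\eta$, and
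\[
\lambda\wedge\omega\geq c_1|w|^2\,\mathrm{vol}\quad\text{on }Y,
\]
with $c_1>0$ independent of $\eta$.

\emph{The contact condition.} Write $\tau=p\,dA_z$. The function $p\geq0$ is bounded, independent of $\eta$, and zero near the marked points. We have
\[
(\lambda+s\beta)\wedge(\omega+s\tau)=\lambda\wedge\omega+s\,\beta\wedge\omega+\big(a_vs^2+s\lambda(\partial_\theta)\big)p\,\mathrm{vol}.
\]
By \eqref{cotangent}, $\lambda(\partial_\theta)=O(\eta|w|)$ once $\epsilon$ is small. Moreover
\[
a_vs^2+s\lambda(\partial_\theta)\geq\tfrac12a_vs^2-\lambda(\partial_\theta)^2/2a_v.
\]
For small $\eta$, the $3$--form is therefore at least
\[
\tfrac12\big(c_1|w|^2+a_vp\,s^2\big)\mathrm{vol}+s\,\beta\wedge\omega .
\]
This is positive where $\beta\wedge\omega\geq0$. Outside the disks of radius $2r_1$, $p$ is bounded below and $\beta\wedge\omega=O(|w|^2)\,\mathrm{vol}$. There the quadratic in $s$ has negative discriminant when $\epsilon$ is small.

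\emph{The special points.} Since $h>-a_v$, the ratio $r/|w|$ tends to zero on $Y$ as $r\to0$. Let $r_2$ be the radius at which it equals a small fixed number $\delta$. For small $\epsilon$, the part of $Y$ with $r_2/4\leq r\leq r_2$ lies where $V$ is radial. Replace the fiber coordinate by $w-i\chi_3(r/r_2)\bar z$, where $\chi_3=1$ on $[0,\frac12]$ and $\chi_3=0$ on $[1,\infty)$. Define $Y$ and $\beta$ by the same formulas in this new coordinate, still called $w$.

On $r_2/2\leq r\leq r_2$, rescale $z$ and $w$ separately to unit size. Then $V$ is radial up to $O(\delta)$, and $\omega$ is a constant multiple of $dA_w+O(\delta)$. On $Y$,
\[
\beta\wedge dA_w=(h^2/a_v)\,|w|^2\,d\log r\wedge d\varphi\wedge d\theta>0 .
\]
So for small $\delta$ the field $V$ is transverse and $\beta\wedge\omega>0$.

For $r\leq r_2/2$ we have $w=\tilde w$ and $\omega=dA_z+dA_w$. Keep $\beta=a_v\,d\theta+h\,d\varphi$. Bend $Y$ so that its slope $\ell=d\log|w|/d\log r$ passes monotonically from $-h/a_v$ to $0$, with $\ell=0$ for $r\leq r_2/4$. The radial field stays transverse because $\ell<1$. Since $h\ell\leq0$,
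\[
\beta\wedge\omega=(a_vr^2-h\ell|w|^2)\,d\log r\wedge d\varphi\wedge d\theta>0.
\]
In both regions $d\beta=0$, so (5) holds.

Now perform the sums with $r_3<r_2/4$, and extend $Y$ over the new pieces as a level set of $\rho$. At the boundary of a piece, in its own trivialization, $\beta$ is $a_v\,d\theta+h\,d\varphi$ in the genus case and $a_v\,d\theta+(a_v+h)\,d\varphi$ in the twist case. The coefficient of $d\varphi$ is positive in both. So $\beta$ extends as required in (2). On these parts of $Y$, both $\lambda$ and $\beta$ are positive on $\partial_\theta$, while $\omega>0$ and $\tau\geq0$ are pulled back from the base. This gives (4) and (5) there.

The region $W$ bounded by $Y$ is a plumbing whose zero sections have genus $g_v$ and square $-2-(m_v-2)$. It contains what remains of $\bigcup L_v$. An orbit of $V$ starting on $Y$ cannot stay in one of the new pieces, since $d\rho(V)=\rho$, and it cannot enter one. Outside these pieces it avoids the skeleton of $E_0$. Hence it reaches $\partial E$.
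\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
The form $\tau$ is smooth on $W$, with $\int_{C_v}\tau=2\pi B_v$ by \eqref{weights}. By Lemma \ref{tube}, $\omega+s\tau$ is symplectic on $W$ for all $s\geq0$, and $\lambda+s\beta$ makes its boundary strongly convex.

Choose a standard form $\lambda^*$ on $W$ with large constant $c$, as follows, and put $\omega^*=d\lambda^*$. Fix norms equal to $|w|$ over the disks of Lemma \ref{tube}(3) and near $o_v$. Fix connections $A_v$ of nonnegative curvature which are trivial over those disks and equal to $\beta/a_v$ near $o_v$. Outside the disks, take the area form $ca_v\,dA_v+d\lambda_v$ to be $c$ times a fixed area form which equals $\tau$ near $o_v$ and has integral less than $2\pi B_v$. Put the remaining area inside the disks.

Over the disks $\omega^*$ is K\"ahler in $(z,w)$, so $\omega\wedge\omega^*=0$ and $\beta\wedge\omega^*|_Y>0$. Elsewhere $\omega^*$ is a fixed form plus $c$ times an area form on the base. There $\omega\wedge\omega^*$ is bounded below independently of $c$, because $\omega\geq0$ on fibers, while $(\omega^*)^2$ and $\beta\wedge\omega^*|_Y$ grow linearly in $c$. Fix $c$ large. Then $\beta\wedge\omega^*>0$ on $Y$, and
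\[
\omega^u=(1-u)\omega+u\omega^*,\qquad 0\leq u\leq1,
\]
is symplectic. So is $\omega^u+s\tau$ for $s\geq0$.

Let $\lambda^u=(1-u)\lambda+u\lambda^*$. On $Y$,
\[
(\lambda^u+s\beta)\wedge(\omega^u+s\tau)=\lambda^u\wedge\omega^u+s\,\beta\wedge\omega^u+s(\lambda^u+s\beta)\wedge\tau .
\]
For large $s$ the last term is nonnegative, and it dominates on the compact set of Lemma \ref{tube}(4). Off that set, the first term is at least $c_2-c_3u$ and the second is at least $c_4su$, for positive constants $c_j$ and a fixed volume form. So for some large $s_1$ the sum is positive for all $u$.

Our path is $\lambda+s\beta$ for $s_0\leq s\leq s_1$, with $s_0>0$ small, followed by $\lambda^u+s_1\beta$. It ends at a standard form with constant $c+s_1$. Each of its cohomology classes is a positive multiple of $[\tau]$, and we rescale to make it equal to $[\tau]$. Along $S$ all the primitives are multiples of $d\theta$ and all the symplectic forms split into base and fiber parts. So the Liouville fields are tangent to $S$, and the path is admissible.

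Finally, extend $\beta$ over $E\setminus W$, using the same formula on the genus pieces, and extend $\tau$ as $d\beta$. For small $s_0$, $(E,\omega+s_0\tau)$ is still a convex Lefschetz domain with sections $S$. Its Liouville field still carries $Y$ to $\partial E$. So it has the same completion as the start of the path.
\end{proof}

\section{General Configurations}

We now allow surfaces of square $-1$ and intersections that are not orthogonal. We use two results from complex geometry.

The first is due to Grauert \cite{Gr}. A connected negative definite curve $\C$ in a complex surface contracts to a normal point. If an effective divisor $D$ supported on $\C$ has $D\cdot C_v<0$ for all $v$, then a positive power of $\Oo(-D)$ is generated by sections near $\C$.

The second is due to Bogomolov and de Oliveira \cite{BdO}, building on work of Laufer; see also \cite{Po}. A small strongly pseudoconvex neighborhood of the exceptional set in a minimal resolution is the central fiber of a $1$--convex holomorphic family over a disk whose other fibers are Stein.

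\begin{theorem}\label{general}
Every neighborhood of $\C$ in $(X,\omega)$ contains a neighborhood of $\C$ which is a convex Lefschetz domain. Its open book supports the boundary contact structure.
\end{theorem}

\begin{proof}
\emph{A complex structure.} At a node, choose Darboux bases of the two tangent planes in which the cross term of $\omega$ is $e_1\,dx_1\wedge dx_2+e_2\,dy_1\wedge dy_2$, with $|e_1|=|e_2|$ or with both $e_j$ small. Positivity of the intersection says $e_1e_2<1$. Hence $|e_1+e_2|<2$, and $\omega$ tames the standard complex structure. Use this structure in a chart where $\C=\{zw=0\}$. Extend it to a tame complex structure on $TX|_{\C}$ preserving each $TC_v$, which is possible because the pointwise choices form a contractible space. Give the normal bundles holomorphic structures extending the trivial ones at the nodes. Tubular neighborhood maps that are complex linear along $\C$ then identify a neighborhood $N$ of $\C$ with a holomorphic plumbing. After shrinking $N$, its complex structure $J$ is tamed by $\omega$.

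\emph{A Liouville field.} Let $\psi_v$ be the logarithm of the norm of the canonical section of $\Oo(C_v)$, for some smooth metric. By \eqref{weights}, the smooth form $\sum a_v\,dd^c\psi_v$ is cohomologous to $\omega$ on $N$. So on $N\setminus\C$ there is a primitive
\[
\lambda=\textstyle\sum a_v\,d^c\psi_v+(\text{a form smooth on }N).
\]
Let $V$ be its Liouville field and let $\varrho$ be the distance to $\C$. Near $\C$, $|V|$ is comparable to $1/\varrho$, and
\[
\textstyle\sum a_v\,d\psi_v(V)=\omega(V,JV)+O(1/\varrho)\geq\mathrm{const}/\varrho^2 .
\]
Since $d\psi_v=O(1/\varrho)$, such a lower bound also holds for $\sum n_v\psi_v$ whenever the direction of $(n_v)$ is close to that of $(a_v)$. Choose such integers $n_v$, with $D=\sum n_vC_v$ negative on each $C_v$ and with $\Oo(-D)$ generated by sections.

\emph{A function that deforms.} Blow $N$ down to the minimal resolution $N_0$. Let $\mathcal N$ be the family of \cite{BdO}, or the trivial family if $\C$ blows down completely. Its Remmert reduction $\varpi$ contracts only the exceptional set of $N_0$. Thus the coherent sheaf $R^1\varpi_*\Oo_{\mathcal N}$ is supported at a point and has finite dimension. Consider the exact sequence
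\[
0\to\Oo_{\mathcal N}\to\Oo_{\mathcal N}\to\Oo_{N_0}\to0 .
\]
It shows that, in the local ring $(\Oo,\mathfrak m)$ of the singularity, the germs that extend to $\mathcal N$ form a local subring $A$ of finite codimension. Some power of $\mathfrak m_A$ annihilates $\Oo/A$, and $\mathfrak m_A\Oo$ has finite colength. So $A\supset\mathfrak m^k$ for some $k$.

Let $f$ be a product of $k$ generic sections of $\Oo(-D)$. It is a function on $N$ which extends to $\mathcal N$. By Bertini's theorem its divisor is $kD$ together with disjoint reduced disks, transverse to $\C$ at smooth points.

\emph{A convex tube.} Put $\psi=k\sum n_v\psi_v$. The function $g=|f|e^{-\psi}$ is smooth and positive away from the disks. For $c$ small and then $\epsilon$ small, consider
\[
Z=\{e^\psi\leq\epsilon,\ |f|\leq c\epsilon\}.
\]
This neighborhood of $\C$ shrinks to $\C$ with $\epsilon$. The field $V$ points out of the face $e^\psi=\epsilon$. On the face $|f|=c\epsilon$ we have $g\geq c$, and so
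\[
V\log|f|=d\psi(V)+O(1/\varrho)>0.
\]
On the face $e^\psi=\epsilon$ we have $g\leq c$. This face therefore lies in small charts where $f=zw^l$, $\psi=l\log|w|+\text{smooth}$ and $\lambda=a_v\,d\theta+\text{smooth}$. Parametrize the fibers there by $\log w$. The smooth terms then contribute $O(|z|+|w|)$ to $d\psi$ and to $\lambda$. Hence the fibers meet this face transversely, in circles on which $\lambda>0$. All these conditions on the boundary are open.

\emph{Morsification.} Blow up $\mathcal N$ successively along sections so that its central fiber becomes $N$. Choose each section not to lie in the earlier exceptional divisors. A nearby fiber is then a Stein surface blown up at distinct points. On that Stein surface, perturb the extension of $f$ by a generic linear function of an affine embedding. It becomes a holomorphic Morse function which is regular at the centers of the blowups. Its pullback $f'$ is Morse as well, with one further critical point on each exceptional sphere.

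Trivialize the family smoothly near $Z$. Then $f'$ is as close to $f$ as we like, and it is holomorphic for a complex structure close to $J$, hence tamed by $\omega$. Therefore $f'$ makes $\{e^\psi\leq\epsilon,\ |f'|\leq c\epsilon\}$ a convex Lefschetz domain, and this set contains $\C$ in its interior. The last claim follows from Lemma \ref{support}.
\end{proof}

\end{document}
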